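\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\Area}{\operatorname{Area}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

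\title[Willmore Submanifolds as Singularities]{Higher-Dimensional Willmore
Submanifolds as Singularities of Timelike Minimal Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The critical points of the Willmore energy, and of its generalization by
Graham, Witten and Reichert to all even dimensions, are identified with the
links of self-similar singularities of timelike minimal submanifolds of
Minkowski space.  An even-dimensional link of a type I singularity is shown to
be critical.  Conversely, every closed connected critical submanifold of a
sphere is realized as a component of the link of a self-similar naked
singularity which forms from smooth compact initial data.  Every embedded
Willmore surface in the three-sphere, and every embedded critical hypersurface
in the five-sphere, is realized as the link of a self-similar solution of
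codimension one.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}\label{intro}

The Willmore energy of a surface has a conformally invariant analogue $\cE$
for closed submanifolds $\Si$ of each even dimension $k$.  It is the
logarithmic term in the area expansion of a minimal submanifold with boundary
$\Si$ at infinity \cite{GW}.  Graham and Reichert \cite{GR} proved that its
Euler--Lagrange equation is $\cH=0$, where $\cH$ is the obstruction to
smoothness of that minimal submanifold, and they proposed the solutions as
the higher-dimensional counterparts of Willmore surfaces.  But for $k=4$ the
energy is unbounded below (\cite{GR}, \cite{Ma}), so global minimization does
not explain the importance of its critical points.  In this paper we show that
they have a different role, which is the same in every even dimension.  They
are the cross-sections of the self-similar singularities of a basic hyperbolic
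equation.

By a \emph{brane} we mean a smooth immersed timelike submanifold of Minkowski
space $\R^{1,n+1}=\R_t\times\R^{n+1}_z$ with zero mean curvature.  Locally
this is a quasilinear system of wave equations.  Small perturbations of a
hyperplane exist for all time (\cite{B}, \cite{Ld}), and one would like to
know how large solutions break down.  A brane is \emph{self-similar} if it is
invariant under dilations about the origin.  Its \emph{link} is its
intersection with the sphere $\{t=-1,\,|z|=1\}$ in the past light cone, so a
brane of dimension $k+2$ has a link of dimension $k$.  Lorentz transformations
act on the link by conformal transformations of $S^n$.  More generally, a
brane is \emph{of type I with link $\Si$} if near the past light cone its
dilates obey uniform $C^\infty$ bounds, and its rescaled intersections with
that cone converge to $\Si$ as $t\uparrow0$.  The precise definition is in
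\S\ref{notation}.

\begin{theorem}\label{necessary}
Let $k\geq2$ be even.  If a brane of dimension $k+2$ is of type I with link
$\Si$, then $\Si$ is $\cE$-critical.
\end{theorem}

Our main result is that there is no other restriction on a component of the
link, even for solutions which are global in space.  Regard $S^n$ as the real
part of $S^{2n+1}\subset\C^{n+1}$.

\begin{theorem}\label{main}
Let $k\geq2$ be even, let $\Si^k$ be a closed connected immersed
$\cE$-critical submanifold of $S^n$, and let $0<a<1$.  For every sufficiently
small $\theta>0$ there is a self-similar brane, properly immersed in
$$
\{t<a|z|\}\subset\R\times\C^{n+1},
$$
whose link is $e^{i\theta}\Si\sqcup e^{-i\theta}\Si$.  Its slices at negative
times are diffeomorphic to $\Si\times\R$.  It is not totally geodesic, and
along some timelike ray the norm of its second fundamental form is a positive
multiple of $|t|^{-1}$.
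\end{theorem}

The origin is thus the first singularity and the only one at time $0$.  The
solution remains smooth outside a cone which can be taken as close as we like
to the future light cone of the origin.  This is what we mean by a naked
singularity.  Finite speed of propagation allows a truncation:

\begin{corollary}\label{closed}
For $\Si$ as in Theorem~\ref{main}, there is a brane whose slices for
$-\de\leq t<0$ are smooth immersions of the closed manifold $\Si\times S^1$,
which extends smoothly to $t=0$ except at the origin, and which agrees near
the origin with the brane of Theorem~\ref{main}.
\end{corollary}

A second component of the link cannot be avoided in general.  The link bounds
the part of the slice $t=-1$ in the unit ball, whereas the Veronese surface
$\R\mathbb P^2\subset S^4$ is critical and bounds no compact manifold.  For
embedded hypersurfaces of low dimension, and inside the past light cone,
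neither the second component nor the extra codimension is needed:

\begin{theorem}\label{hypersurface}
Let $k=2$ or $4$.  A closed connected embedded hypersurface
$\Si\subset S^{k+1}$ is the link of a self-similar brane, properly embedded in
$\{|z|\leq-t,\ t<0\}\subset\R^{1,k+2}$ and smooth up to the light cone, if and
only if it is $\cE$-critical.
\end{theorem}

So each embedded Willmore surface in $S^3$ other than a round sphere gives a
timelike minimal hypersurface in $\R^{1,4}$ whose curvature blows up in finite
time from smooth data.  There are examples of every positive genus \cite{La},
and infinitely many tori which are not conformally minimal \cite{P}.  The
correspondence can also be used in the other direction.  In \S\ref{spin} it
produces, from each embedded Willmore surface, an embedded $\cE$-critical
hypersurface of every even dimension.  In \S\ref{products} we give further
examples, and explain the identities for products of spheres for which a
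geometric reason was requested in \cite[\S6.1]{GR}.

Singularities of branes at which the induced metric degenerates are studied in
\cite{EH} and \cite{NT}.  Bahouri, Marachli and Perelman \cite{BMP}
constructed singularities which form by concentration of a static minimal
hypersurface asymptotic to the Simons cone.  The reduction of a self-similar
wave equation to an elliptic problem on hyperbolic space is familiar from wave
maps \cite{S}.  For the Einstein equations it is the relation between ambient
and Poincar\'e metrics \cite{FG}, which underlies the naked singularities of
\cite{RS}.  The formal minimal cone attached to a submanifold is the extrinsic
ambient space of Case, Khaitan, Lin, Tyrrell and Yuan \cite{CKLTY}.  For
exactly self-similar branes, Theorem~\ref{necessary} is a restatement of the
formal theory of \cite{GW}, \cite{GR}.  Boundary regularity for minimal
submanifolds of hyperbolic space is treated in \cite{HL}, \cite{Li}, \cite{T},
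\cite{HJ}, \cite{MK}, and Theorem~\ref{hypersurface} is a short consequence of
that theory and of Anderson's existence theorem \cite{A}.  The main
contribution here is the global construction in Theorem~\ref{main}, which
requires no symmetry, smallness or nondegeneracy of $\Si$.

We do not address the stability of these singularities.  Nor do we know
whether the solutions of Theorem~\ref{hypersurface} extend smoothly to all of
$\{t<0\}$.

The paper is arranged as follows.  In \S\ref{asymptotics} we study the
equation at the light cone, prove Theorem~\ref{necessary}, and give a short
proof of the regularity theorem that we need in arbitrary codimension.  In
\S\ref{interior} we join two nearby copies of $\Si$ by a thin minimal strip in
hyperbolic space.  The cone over the strip is smooth up to the light cone when
$\cH=0$.  In \S\ref{exterior} we continue it to the outside.  This is a large
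data problem, but the two sheets quickly accelerate to almost the speed of
light and then move almost along null geodesics.  We displace $\Si$ by the
rotation $e^{i\theta}$ because these geodesics then never focus.  Finally,
\S\ref{examples} treats hypersurfaces and examples.

\section{Notation and Conventions}\label{notation}

Throughout, $k\geq2$ is even and $m=k+1$.  The mean curvature vector is the
trace of the second fundamental form, and $g_S$ is the unit round metric.

On $\{t<|z|,\ z\neq0\}$ we use the real-analytic coordinates $(\si,\rho,Z)$
given by
$$
(t,z)=e^\si\big(-\cosh\sqrt\rho,\,Z\big),\qquad
\si\in\R,\quad\rho>-\pi^2,\quad Z\in S^n.
$$
The past light cone is $\{\rho=0\}$, and dilations are translations in $\si$.
Inside the light cone we write $\rho=r^2$, and outside $\rho=-\tau^2$.  The
rays in these two regions are parametrized by hyperbolic and de Sitter space,
with metrics
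\begin{equation}\label{metrics}
\frac{dr^2+g_S}{\sinh^2r},\qquad\qquad\frac{-d\tau^2+g_S}{\sin^2\tau}.
\end{equation}
A cone has zero mean curvature if and only if its cross-section has zero mean
curvature for \eqref{metrics}.  The point $(Z,r)$ of $\Hy^{n+1}$ is the point
$e^{-r}Z$ of the Poincar\'e ball.

Let $(x^\al,u^{\al'})$, $1\leq\al\leq k$, $1\leq\al'\leq n-k$, be
real-analytic local coordinates on $S^n$.  For a timelike graph
$u=u(\si,x,\rho)$, write the induced metric as $e^{2\si}G$.  The mean
curvature vector is the normal part of $e^{-2\si}\cM(u)^{\al'}\pa_{\al'}$,
where
\begin{equation}\label{Mfull}
\cM(u)=G^{AB}u_{AB}+B.
\end{equation}
Here capital indices refer to $(\si,x,\rho)$, subscripts on $u$ denote
derivatives, and the coefficients are analytic functions of $(x,\rho,u,Du)$.
At a point of any graph where $\rho=0$ and $u_\si=0$,
\begin{equation}\label{Gcone}
G_{\si\si}=G_{\si\al}=0,\qquad G_{\si\rho}=-\tfrac12,\qquad G^{\si\rho}=-2.
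\end{equation}
In particular the graph is timelike there.  Conversely, a timelike cone is
transverse to the light cone, so near the light cone it is locally a graph
$u(x,\rho)$.

A brane is \emph{of type I with link $\Si$} if $\Si$ is covered by graphs
$u=\phi(x)$, for each of which the brane contains a graph $u(\si,x,\rho)$ over
$\si\leq\si_0$, $0\leq\rho\leq\rho_0$ with the following properties.  It
stays in a compact part of the chart, all derivatives of $u$ are bounded, and
$u(\si,x,0)\to\phi(x)$ as $\si\to-\infty$.

If $u$ is independent of $\si$, then in terms of $r$,
\begin{equation}\label{M}
\cM(u)=h^{ab}u_{ab}+b-m\coth r\;u_r.
\end{equation}
Now the indices refer to $(x,r)$, and $h$ is the metric induced by $dr^2+g_S$
on the graph $Y\subset\Hy^{n+1}$.  The functions $h^{ab}$ and $b$ are analytic
in $(x,u,Du)$, and
\begin{equation}\label{h}
h^{rr}\leq1,\qquad h^{rr}=1+O(|u_r|^2),\qquad h^{r\al}=O(|u_r|).
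\end{equation}
The operator \eqref{M} is invariant under $r\mapsto-r$.  The hyperbolic mean
curvature of $Y$ is $H_Y=\sinh^2r\,\cM(u)^\perp$.

We use the following from \cite[Theorems 3.1 and 4.3]{GR}.  If $Y$ is smooth
up to $r=0$, has boundary $\Si$, and satisfies $H_Y=O(r^{k+2})$, then
$\cH=r^{-k-2}H_Y|_{r=0}$ depends only on $\Si$, and $-\cH$ is the first
variation of $\cE$.  (The defining function in \cite{GR} is $2\tanh(r/2)$,
which gives the same $\cH$.)

\section{Asymptotics at the Light Cone}\label{asymptotics}

Set $\Theta=r\pa_r$ and $I=\Theta(\Theta-k-2)$.  Let $\cA^s$ denote the smooth
functions $w$ on $r>0$ such that $\Theta^j\pa_x^\be w=O(r^s)$ for all $j$ and
all multi-indices $\be$, locally uniformly in $x$.

\begin{lemma}\label{linear}
If $p$ is smooth and even in $r$, and $w\in\cA^s$ with $s\geq\frac32$, then
$$
r^2\cM(p+w)-r^2\cM(p)-Iw\in\cA^{s+1}.
$$
\end{lemma}
\begin{proof}
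Adding $w$ changes $h^{ab}$ and $b$ by elements of $\cA^{s-1}$, and the
$p_{ab}$ are smooth.  The terms $r^2w_{\al\be}$, $r^2w_{\al r}$ and
$r^2(\coth r-1/r)w_r$ lie in $\cA^{s+1}$.  Since $(p+w)_r\in\cA^{1/2}$,
\eqref{h} gives $h^{rr}-1\in\cA^1$.  What remains is $r^2w_{rr}-mrw_r=Iw$.
\end{proof}

Let $\Si$ be given by $u=\phi(x)$.  By Lemma~\ref{linear} and induction, there
is a unique even polynomial $p=\phi+p_2r^2+\dots+p_kr^k$ such that
\begin{equation}\label{formal}
\cM(p)=q(x)r^k+O(r^{k+2})
\end{equation}
for some $q$.  Then $q^\perp=\cH$, so $\Si$ is critical if and only if $q=0$.

\begin{lemma}\label{analytic}
An $\cE$-critical submanifold of $S^n$ is real-analytic.
\end{lemma}
\begin{proof}
The coefficient $p_j$ is an analytic function of $x$ and the $j$-jet of
$\phi$.  At the next step of the induction, the only term containing
$j+2$ derivatives of $\phi$ is $h^{\al\be}\pa_\al\pa_\be p_j$.  Hence $q$ is a
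nonzero multiple of $(h^{\al\be}\pa_\al\pa_\be)^{k/2+1}\phi$ plus terms of
lower order.  So $q=0$ is an analytic elliptic system, and its smooth
solutions are analytic \cite{Mo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{necessary}]
Take a convergent sequence of translates $u(\si+\si_i,x,\rho)$ with
$\si_i\to-\infty$, and call the limit $u$ again.  It is defined for all
$\si\in\R$, has bounded derivatives, and satisfies $u(\si,x,0)=\phi(x)$.  By
\eqref{Gcone} it is timelike near $\rho=0$, and it solves $\cM(u)=0$ there.

Suppose that $u=p+w(\si,x)\rho^j+O(\rho^{j+1})$ with $1\leq j\leq k/2+1$.
This holds for $j=1$.  The derivatives $u_\si$, $u_{\si\si}$ and $u_{\si\al}$
are $O(\rho^j)$.  Modulo $O(\rho^j)$, the $\si$-derivatives therefore
contribute to \eqref{Mfull} only the term
$2G^{\si\rho}u_{\si\rho}=-4jw_\si\rho^{j-1}$.  The other terms are given by
Lemma~\ref{linear} and \eqref{formal}, with $\si$ held fixed.  Setting the
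coefficient of $\rho^{j-1}$ equal to zero gives
$$
w_\si=\big(j-\tfrac k2-1\big)w\quad\text{if }j\leq\tfrac k2,\qquad\qquad
4jw_\si=q\quad\text{if }j=\tfrac k2+1.
$$
Now $w$ is bounded for $\si\in\R$.  In the first case this forces $w=0$, and
we can increase $j$.  In the second case it forces $q=0$.
\end{proof}

The next theorem is well known for hypersurfaces (\cite{Li}, \cite{T},
\cite{HJ}); see \cite{MK} for higher codimension.  We include a proof, whose
second half is used again in \S\ref{exterior}.

\begin{theorem}\label{regularity}
Suppose that $u(x,r)$ solves $\cM(u)=0$ for $r>0$ and is $C^{1,1/2}$ up to
$r=0$, with $u(x,0)=\phi(x)$ smooth and $u_r(x,0)=0$.  Then
\begin{equation}\label{expansion}
u=p-(k+2)^{-1}q\,r^{k+2}\log r+p_{k+2}(x)r^{k+2}\mod\cA^{k+5/2}
\end{equation}
with $p_{k+2}$ smooth.  If $q=0$, then $u$ is a smooth function of $(x,\rho)$
up to $\rho=0$.
\end{theorem}
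\begin{proof}
We first show that $v=u-\phi\in\cA^{3/2}$.  Let
$L=h^{ab}\pa_a\pa_b-m\coth r\,\pa_r$, with coefficients evaluated on $u$.  We
prove by induction on $|\be|$ that
\begin{equation}\label{conormal}
D^j\pa_x^\be v=O(r^{3/2-j})\qquad\text{for all }j\geq0.
\end{equation}
For $\be=0$, this follows from the hypothesis and the interior Schauder
estimates on balls of radius $r/2$.  Assume it for orders less than $|\be|$
and set $w=\pa_x^\be v$.  Then $w=O(r^{1/2})$.  Differentiating \eqref{M}
gives
$$
Lw=B_1\cdot Dw+B_0,\qquad D^jB_0,\ D^jB_1=O(r^{-1/2-j}).
$$
By the Schauder estimates it suffices to prove $w=O(r^{3/2})$.  For some
constants $c,C,K>0$,
$$
L|w|^2\geq c|Dw|^2-Cr^{-1/2}|w|(1+|Dw|)\geq-Kr^{-1/2}|w|,
$$
where the last step uses $w=O(r^{1/2})$.  Let
$\eta=r^{3/2}+|x-x_0|^2+\de$ with $\de>0$.  By \eqref{h},
$$
L\eta\leq\big(\tfrac34-\tfrac32m\big)r^{-1/2}+C,\qquad
h^{ab}\eta_a\eta_b\leq\big(\tfrac94r^{-1/2}+C\big)\eta.
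$$
Since $m\geq3$, it follows that $L\eta^2\leq-r^{-1/2}\eta$ on a small box
$|x-x_0|\leq r_0$, $0<r\leq r_0$, independent of $\de$.  Let $A$ be the
maximum of $|w|/\eta$ on the closed box.  If $A>0$ is attained at an interior
point, then at that point
$$
0\geq L\big(|w|^2-A^2\eta^2\big)\geq r^{-1/2}A\eta\,(A-K),
$$
so $A\leq K$.  On $r=0$ the quotient vanishes, and on the other faces it is
bounded independently of $\de$.  Letting $\de\to0$ gives
$|w(x_0,r)|\leq Cr^{3/2}$, locally uniformly in $x_0$.  This proves
\eqref{conormal}.

Now suppose that $u=P+w$, where $w\in\cA^s$ for a half-odd-integer
$s\geq\frac32$, and $P$ is an even polynomial in $r$ of degree less than $s$
with smooth coefficients.  Set $j=s+\frac12$.  Lemma~\ref{linear} shows that
the smooth even function $r^2\cM(P)$ lies in $\cA^s$.  So
$$
Iw=-c(x)r^j\mod\cA^{s+1},
$$
where $c=0$ if $j$ is odd, and $c=q$ if $j=k+2$.  Integrate the identity
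$\Theta(r^{-k-2}\Theta w)=r^{-k-2}Iw$ twice.  Modulo $\cA^{s+1}$, the result
is $w=-cr^j/\big(j(j-k-2)\big)$ if $j\neq k+2$.  If $j=k+2$, it is
$w=-(k+2)^{-1}qr^{k+2}\log r+p_{k+2}r^{k+2}$ for some smooth $p_{k+2}$.  This
proves \eqref{expansion} by induction on $s$.  If $q=0$, the induction
continues, and $u$ is an even polynomial modulo $\cA^s$ for every $s$.  Since
$\pa_\rho$ maps $\cA^s$ to $\cA^{s-2}$, $u$ is smooth in $(x,\rho)$.
\end{proof}

\begin{remark}
If $q\neq0$, then \eqref{expansion} shows that the cone is not $C^{k/2+1}$ at
the light cone.  So for $k=2$ it is $C^2$ there exactly when $\Si$ is a
Willmore surface.
\end{remark}

\section{Inside the Light Cone}\label{interior}

In this section $f:\Si\to S^n$ is any real-analytic immersion of a closed
$k$-manifold.  We identify $\C^{n+1}$ with $\R^{2n+2}$ and regard $i$ as a
real matrix.  When analytic functions are extended holomorphically, this
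matrix is extended linearly and the Euclidean inner product bilinearly.

The model is the minimal strip between two parallel $k$-planes at infinity,
familiar from \cite{RT}.  Its profile is the unit speed curve
$\ga(s)=(y(s),R(s))$, $|s|\leq s_0$, determined by
$$
y'=R^m,\qquad R''=-mR^{2m-1},\qquad\ga(0)=(0,1),\qquad R'(0)=0.
$$
Here $s_0$ is the first zero of $R$, and we write $\ga(\pm s_0)=(\pm y_0,0)$.
With $\nu=(-R',y')$, we have $\ga''=-mR^{m-1}\nu$.  This says that
$\R^k\times\ga$ is minimal in the upper half-space with height $R$.  Up to a
positive factor, the linearized equation for a Euclidean normal variation is
$\Delta_{\R^k}+\ell$ in the direction $\nu$, and $\Delta_{\R^k}+\ell_0$ in the
other normal directions, where
$$
\ell_0=R^m\pa_sR^{-m}\pa_s,\qquad\ell=\ell_0+m(m-1)R^{2m-2}.
$$
The function $\psi_0=\langle\ga,\nu\rangle=R^{m+1}-yR'$ is positive on
$[-s_0,s_0]$ and satisfies $\ell\psi_0=0$.  Define
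$$
\psi(s)=\psi_0(s)\int_{|s|}^{s_0}R^m\psi_0^{-2}
\Big(\int_0^{s'}R^{-m-1/2}\psi_0\,ds''\Big)ds'.
$$
The inner integral is comparable to $R^{1/2-m}$ near $s_0$, so
\begin{equation}\label{barrier}
\ell\psi=-R^{-1/2},\qquad C^{-1}R^{3/2}\leq\psi\leq CR^{3/2}.
\end{equation}

Let $E\to\Si$ be the orthogonal complement of $f$, $if$ and $df(T\Si)$ in
$\R^{2n+2}$.  Choose a smooth vector field $\tilde\nu$ along $\ga$ with
$\langle\tilde\nu,\nu\rangle=1$ which is a multiple of $\pa_y$ near $\pm s_0$.
For $\ep>0$ and a section $v=(v^0,v')$ of $\R\oplus E$ over
$\Si\times(-s_0,s_0)$, define a map into $\Hy^{2n+2}$ by
\begin{equation}\label{ansatz}
Z=e^{i\ep\tilde y}\,\frac{f+\ep v'}{|f+\ep v'|},\qquad r=\ep\tilde R,
\qquad\text{where }(\tilde y,\tilde R)=\ga+v^0\tilde\nu.
\end{equation}
Note that $\tilde R=R(s)$ near $\pm s_0$.

\begin{proposition}\label{strip}
For small $\ep$ there is a section $v$ for which \eqref{ansatz} is a minimal
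immersion.  It is $C^{1,1/2}$ up to $s=\pm s_0$.  It extends holomorphically
in $x$ to a complex neighborhood of $\Si$ independent of $\ep$, and there
\begin{equation}\label{vbound}
|(R\pa_s)^jv|\leq C\ep R^{3/2},\qquad j=0,1,2.
\end{equation}
\end{proposition}

Let $\cX_j^\kappa=R^\kappa C^{j,1/2}$, where the H\"older norm is that of the
complete metric $R^{-2}(\ep^{-2}g_\Si+ds^2)$.  These metrics have uniformly
bounded geometry.  In local coordinates and frames, the scaled derivative
$D=(\ep\pa_x,\pa_s)$ is uniformly bounded from $\cX_j^\kappa$ to
$\cX_{j-1}^{\kappa-1}$.  Set
$$
L_\ep v=\ep^2\Delta v+(\ell v^0,\ell_0v'),
$$
where $\Delta$ is the connection Laplacian of $\R\oplus E$ over $\Si$.

\begin{lemma}\label{invert}
$L_\ep:\cX_2^{3/2}\to\cX_0^{-1/2}$ has a uniformly bounded inverse.
\end{lemma}
\begin{proof}
Where $v\neq0$, Kato's inequality gives
$(\ep^2\Delta+\ell)|v|\geq-|L_\ep v|$.  Suppose that $|v|/(\psi+\de\psi_0)$,
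$\de>0$, has a positive interior maximum $A$.  At that point,
\eqref{barrier} gives
$$
0\geq(\ep^2\Delta+\ell)\big(|v|-A\psi-A\de\psi_0\big)
\geq-|L_\ep v|+AR^{-1/2}.
$$
Letting $\de\to0$, we obtain $|v|\leq\psi\,\sup R^{1/2}|L_\ep v|$.  This holds
for $v\in\cX_2^{3/2}$, and also for sections over $\{R\geq R_1\}$ which vanish
on the boundary.  So the Dirichlet problem on $\{R\geq R_1\}$ is uniquely
solvable.  Let $R_1\to0$ and apply the interior Schauder estimates.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{strip}]
Put $F=(Z/\ep,\tilde R)\in\R^{2n+3}$ and $g_{ab}=\langle D_aF,D_bF\rangle$.
Let $\Pi$ be the projection onto the orthogonal complement of $(Z,0)$ and the
$D_aF$.  The minimal submanifold equation is
\begin{equation}\label{scaled}
\Pi\big(g^{ab}D_aD_bF+m\ep\coth(\ep\tilde R)\,\pa_R\big)=0.
\end{equation}
Identify $\pa_y$ with $if$, and let $\cN_\ep(v)$ be the projection of the
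left-hand side to $\R\nu\oplus E$.  When $\ep$, $v$ and $Dv$ are small, $F$ is
an immersion and this projection is injective on the range of $\Pi$.  So it
suffices to solve $\cN_\ep(v)=0$.

By \eqref{ansatz}, $DF$ is a function of $(\ep,x,s,v,Dv)$ which extends
smoothly to $\ep=0$ and $s=\pm s_0$ and is analytic in $(x,v,Dv)$.  Hence
\begin{equation}\label{N}
\cN_\ep(v)=N_2\cdot D^2v+N_1+R^{-1}N_0,
\end{equation}
where the $N_j$ are functions of the same kind.  When $v$ and $Dv$ vanish, we
have $\pa_sF=(R^miZ,R')$.  So there $\Pi\pa_R=O(R^m)$, and we can take
$N_0=O(R^m)$.  It follows that $\cN_\ep$ extends to a uniformly bounded
holomorphic map from a fixed ball in the complexification of $\cX_2^{3/2}$ to
that of $\cX_0^{-1/2}$.  In particular its second derivative is uniformly
bounded on a smaller ball.

If $\ep$ is set equal to $0$ in the coefficients of \eqref{N}, one obtains for
each $x$ the operator for the perturbation $v^0\tilde\nu+v'$ of the model
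$T_x\Si\times\ga$.  The model is an exact solution, so the tangential part of
$\tilde\nu$ does not affect the linearization.  Therefore
$$
\|\cN_\ep(0)\|=O(\ep),\qquad\|\cN_\ep'(0)-L_\ep\|=O(\ep).
$$
Lemma~\ref{invert} and the contraction principle give a real solution
$v\in\cX_2^{3/2}$ of norm $O(\ep)$, which is unique in a ball of fixed radius.
Since $Dv=O(R^{1/2})$ and $D^2v=O(R^{-1/2})$, it is $C^{1,1/2}$ up to the
boundary.

For analyticity we use Angenent's parameter trick \cite{An}.  For
$\la\in\R^{n+1}$, let $\Phi_\la$ be the time one flow of the gradient of
$\langle\la,f\rangle$ on $\Si$.  It is analytic in $(\la,x)$, and for each $x$
the map $\la\mapsto\Phi_\la(x)$ is a submersion at $0$.  Repeat the
construction with $f\circ\Phi_\la$ in place of $f$, using the same function
spaces and identifying $\Phi_\la^*E$ with $E$ by orthogonal projection.  The
coefficients in \eqref{N} extend holomorphically to complex $\la$ in a fixed
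ball.  The error at $v=0$ is still $O(\ep)$, and the linearization is
$L_\ep+O(\ep+|\la|)$.  So for $\la$ in a smaller fixed ball there is a
solution $v_\la$ of norm $O(\ep)$ which is holomorphic in $\la$.  For real
$\la$, uniqueness shows that $v_\la$ corresponds to $v\circ\Phi_\la$.  This
gives the holomorphic extension and \eqref{vbound}.
\end{proof}

Denote this minimal submanifold by $Y_\ep$.  Its boundary is
$e^{i\theta}\Si\sqcup e^{-i\theta}\Si$ with $\theta=\ep y_0$.

\section{Outside the Light Cone}\label{exterior}

Now let $\Si$ be as in Theorem~\ref{main}.  It is analytic by
Lemma~\ref{analytic}, so $Y_\ep$ is defined.  The formal solution for
$\Si\subset S^n$ is also the formal solution for $\Si\subset S^{2n+1}$.  Hence
both boundary components of $Y_\ep$ are critical.  By
Theorem~\ref{regularity}, the cone over $Y_\ep$ is smooth up to the light
cone.  We continue each of its two ends separately.

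\subsection{Crossing the Light Cone}
Use the local coordinates
$$
(x,u^0,u')\mapsto e^{iu^0}\frac{f+u'}{|f+u'|},\qquad u'\in E,
$$
on $S^{2n+1}$.  An end of $Y_\ep$ is a graph $u=\ep U_\ep(x,R)$, where
$r=\ep R$.  By \eqref{vbound}, $U_\ep$ converges as $\ep\to0$ to the model
solution
\begin{equation}\label{model}
U_0=\pm\Big(y_0-\int_0^R\frac{R_1^m\,dR_1}{\sqrt{1-R_1^{2m}}},\ 0\Big).
\end{equation}
Since $m$ is odd, $U_0$ is an analytic function of $\varrho=R^2$.

\begin{lemma}\label{cross}
The Taylor series of $U_\ep$ in $\varrho$ converges for $|\varrho|<\varrho_0$
and for $x$ in a complex neighborhood of $\Si$, both independent of $\ep$.
Its sum $\widehat U_\ep$ solves the same equation as $U_\ep$, and
$\widehat U_\ep\to U_0$ locally uniformly as $\ep\to0$.
\end{lemma}
\begin{proof}
The equation for $U=U_\ep$ is
\begin{equation}\label{Meps}
h^{rr}U_{RR}+2\ep h^{r\al}U_{R\al}+\ep^2h^{\al\be}U_{\al\be}+\ep b
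-m\ep\coth(\ep R)\,U_R=0,
\end{equation}
with coefficients evaluated at $(x,\ep U,\ep U_\al,U_R)$.  It holds for
complex $x$ and small $R$ by analytic continuation.  It has the structure
\eqref{M}, \eqref{h} used in Lemma~\ref{linear}, uniformly in $\ep$.  By
\eqref{vbound}, the Cauchy estimates and repeated differentiation of
\eqref{Meps}, the functions $U_\ep-U_\ep|_{R=0}$ are uniformly bounded in
$\cA^{3/2}$ for complex $x$.  The second half of the proof of
Theorem~\ref{regularity} uses only Lemma~\ref{linear} and integration in $R$.
It therefore gives
$$
U_\ep=P_\ep+O(R^{k+5/2})
$$
uniformly in $\ep$, where $P_\ep$ is an even polynomial of degree at most
$k+2$ with uniformly bounded holomorphic coefficients.  Since $U_\ep\to U_0$,
the $P_\ep$ converge to the Taylor polynomial of $U_0$.

The rest is a standard Fuchsian argument; compare \cite{K}.  Divide
\eqref{Meps} by $h^{rr}$ and use $U_R=2RU_\varrho$.  By \eqref{h} and parity,
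the result has the form
$$
U_{RR}-\frac mRU_R=\cG_0+R^2\cG_1.
$$
Here $\cG_0$ is an analytic function of $(\ep,x,U,\pa_xU,\pa_x^2U)$, and
$\cG_1$ is an analytic function of these and of
$(\varrho,U_\varrho,\pa_xU_\varrho)$.  Substitute $U=P_\ep+R^2V$, so that
$U_\varrho=\pa_\varrho P_\ep+V+\frac12RV_R$.  We obtain
$$
(R\pa_R+2)(R\pa_R-k)V
=R^2\cF_\ep(x,R,V,\pa_xV,\pa_x^2V,V_R,\pa_xV_R),
$$
where $\cF_\ep$ is holomorphic and uniformly bounded on a fixed polydisc, and
is $O(R^k)$ when $V\equiv0$.  This recursively determines the Taylor series
$V=\sum_{j\geq k+2}V_j(x)R^j$.  For these $j$,
$$
(j+2)(j-k)\geq j(j-1)/m.
$$
So if $\cF^\sharp$ is a common majorant of the $\cF_\ep$, the series is
majorized by the solution of $V_{RR}=m\cF^\sharp$ with zero Cauchy data.  That
solution converges by the Cauchy--Kovalevskaya theorem.  Finally, the
recursion shows that each coefficient converges to that of the model as
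$\ep\to0$.
\end{proof}

Fix a small $T>0$.  Using $U_\ep$ for $\varrho\geq0$ and $\widehat U_\ep$ for
$-2T^2<\varrho\leq0$ extends the cone smoothly across the light cone.  The
extension is timelike if $T$ is small, and it has zero mean curvature by
analytic continuation of \eqref{Mfull}.  Set $\tau_0=\ep T$.  By
\eqref{model}, the slice $Z$ at $\tau=\tau_0$ and its normal velocity satisfy
\begin{equation}\label{data}
Z\to f,\qquad Z_\tau^\perp\to\pm\frac{T^m}{\sqrt{1+T^{2m}}}\,if
\end{equation}
as $\ep\to0$, on a fixed complex neighborhood of $\Si$.  The signs are
opposite at the two ends.

\subsection{Evolution in de Sitter Space}
Let $Z(\cdot,\tau):\Si\to S^{2n+1}$ be a family of immersions, with induced
metrics $g$ and area elements $J\,da_\Si$.  Up to a constant factor, the de
Sitter area which it sweeps out is
\begin{equation}\label{action}
\iint\sqrt\mu\,J\sqrt{1-|Z_\tau^\perp|^2}\;da_\Si\,d\tau,\qquad
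\mu=\Big(\frac{\ep}{\sin\tau}\Big)^{2m}.
\end{equation}
We use the orthogonal gauge $Z_\tau=Z_\tau^\perp$, as in \cite{BH}.  Replacing
$Z_\tau^\perp$ by $Z_\tau$ changes the integrand by a term quadratic in the
tangential velocity, so it does not change the first variation in this gauge.
In terms of the momentum $\xi=\sqrt\mu\,JZ_\tau/\sqrt{1-|Z_\tau|^2}$, the
Euler--Lagrange equations of the modified functional are
\begin{equation}\label{Ham}
Z_\tau=\frac\xi\omega,\qquad
\xi_\tau=-\frac{|\xi|^2}\omega Z
+\mu\,\Pi_Z\operatorname{div}\Big(\frac{J^2}\omega\,g^{-1}dZ\Big).
\end{equation}
Here $\omega=\sqrt{|\xi|^2+\mu J^2}$, the divergence is taken with respect to
$da_\Si$, and $\Pi_Z$ is the projection onto $Z^\perp$.

Conversely, \eqref{Ham} preserves the constraints
$$
|Z|=1,\qquad\langle\xi,Z\rangle=0,\qquad\langle\xi,Z_\al\rangle=0.
$$
Indeed, $|Z|^2-1$ and $\langle\xi,Z\rangle$ satisfy a homogeneous linear
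system of ordinary differential equations.  Once they vanish,
$$
\pa_\tau\langle\xi,Z_\al\rangle
=\pa_\al\frac{\mu J^2+|\xi|^2}\omega
-\frac{\mu JJ_\al+\langle\xi,\xi_\al\rangle}\omega=0.
$$
Also $|Z_\tau|<1$ whenever $J>0$.  So a solution of \eqref{Ham} by immersions
whose initial data satisfy the constraints defines a timelike minimal
submanifold.

Since $\mu(\tau_0)\to T^{-2m}$, \eqref{data} says that our initial data
$(Z,\xi)$ converge to $(f,\pm if)$.  For $\mu=0$, the system \eqref{Ham} is
the unit speed geodesic flow.  Its solution with these data at $\tau=0$ is
$$
Z_*=e^{\pm i\tau}f,\qquad\xi_*=\pm iZ_*.
$$
The essential point is that $Z_*$ is an immersion for every $\tau$.

\begin{proposition}\label{global}
Let $0<\tau_2<\pi$.  For small $\ep$, the system \eqref{Ham} with the above
data has an analytic solution on $[\tau_0,\tau_2]$.  As $\ep\to0$,
$Z-Z_*\to0$ in $C^\infty(\Si)$, uniformly in $\tau$.
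\end{proposition}
\begin{proof}
We use the following form of the Cauchy--Kovalevskaya theorem \cite{N}.
Consider a system
$$
W_\tau=A^\al(\tau,x,W)\,W_\al+A^0(\tau,x,W),
$$
whose coefficients are continuous in $\tau$, and are holomorphic and bounded
by $K$ on the polydisc $|x|<1$, $|W|<c$.  Then holomorphic data with
$|W|\leq c/2$ have a unique solution which is holomorphic on $|x|<1/2$ and
satisfies $|W|<c$, for a time depending only on $K$, $c$ and the dimensions.
The solution is analytic in $\tau$ if the coefficients are.  By uniqueness,
local solutions patch together, and real data give real solutions.

With $dZ$ as an additional unknown, \eqref{Ham} is a quasilinear first order
system.  Its coefficients are holomorphic near $(Z,dZ,\xi)=(f,df,\pm if)$ and
are bounded independently of $\ep$, because $\mu\leq2T^{-2m}$ on
$[\tau_0,\tau_2]$.  So there are solutions up to a time $\tau_1>0$ independent
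of $\ep$, uniformly bounded on a fixed complex neighborhood of $\Si$.  They
are uniformly Lipschitz in $\tau$ on a smaller one.  Since $\mu\to0$ boundedly
for $\tau>0$, every subsequential limit solves \eqref{Ham} with $\mu=0$.  So
the solutions converge to $(Z_*,\xi_*)$.

On $[\tau_1,\tau_2]$ we have $\mu\to0$ uniformly.  Let $\kappa>0$ be small and
let $x_0$ be a point of the complex neighborhood.  Write
$x=x_0+\kappa\tilde x$, and take as unknown
$$
W=(W_1,W_2,W_3)
=\Big(\frac{Z-Z_*}\kappa,\ \frac{\xi-\xi_*}\kappa,\ \pa_x(Z-Z_*)\Big).
$$
Then
$$
\pa_x\xi=\pa_x\xi_*+\pa_{\tilde x}W_2,\qquad
\pa_x^2Z=\pa_x^2Z_*+\kappa^{-1}\pa_{\tilde x}W_3.
$$
In \eqref{Ham}, and in the $x$-derivative of its first equation, $\pa_x^2Z$
always carries a factor $\mu$.  For $\mu=0$ the right-hand sides of
\eqref{Ham} are holomorphic functions of $(Z,\xi)$ alone, so they differ from
their values at $(Z_*,\xi_*)$ by $O(\kappa)$.  Consequently, once
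$\mu\leq\kappa^2$, the system for $W$ in the variables $(\tau,\tilde x)$
satisfies the hypotheses above with $K$ and $c$ independent of $\kappa$, $\ep$
and $x_0$.  The existence time $d$ is therefore independent of these
quantities and of the starting time.

Suppose that at some time the solutions converge to $(Z_*,\xi_*)$ on a complex
neighborhood of $\Si$.  For small $\ep$ they then continue for a further time
$d$, on a neighborhood whose width is smaller by $O(\kappa)$.  They again
converge to $(Z_*,\xi_*)$, by the compactness argument above.  At most
$1+\pi/d$ steps are needed to reach $\tau_2$.  Choose first $\kappa$ so that
the total loss of width is less than the width available at $\tau_1$, and then
choose $\ep$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{global} to both ends, with $\cos\tau_2=-a$ and
$\ep=\theta/y_0$.  For small $\ep$ each $Z(\cdot,\tau)$ is an immersion, so we
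obtain two timelike minimal submanifolds of de Sitter space.  The graph of
$\ep\widehat U_\ep$, parametrized by the orthogonal trajectories of its
slices, is an analytic solution of \eqref{Ham} with the same data at $\tau_0$.
By uniqueness the pieces fit together smoothly.  The cone over their union
with $Y_\ep$ is a brane, properly immersed in $\{t<a|z|\}$, with the stated
link.  Its slice $t=-1$ consists of $Y_\ep$ and the two collars
$0\leq\tau<\pi/2$, so it is diffeomorphic to $\Si\times\R$.

Finally, $Y_\ep$ is complete and connected and has two ends, so it is not
totally geodesic.  At a point of $Y_\ep$ where the second fundamental form is
nonzero, its norm is positive.  Along the ray through that point, the norm for
the cone is homogeneous of degree $-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{closed}]
The slice $t=0$ consists of the cones over two immersions of $\Si$ which are
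$C^\infty$ close to $if$ and $-if$.  Let $\zeta$ be an immersed arc in
$\{|\zeta|\geq2\}\subset\C$ from $2i$ to $-2i$ which is radial near its ends.
Then $(x,s)\mapsto\zeta(s)f(x)$ is an immersion.  For small $\theta$, a small
perturbation of it joins the parts of the two cones in $\{|z|\leq2\}$
smoothly.  Extend the normal velocity of the brane over this piece, keeping
its length less than $1$.  Smooth timelike Cauchy data have a locally unique
smooth minimal development, with propagation speed at most $1$ \cite{Mi}.  So
the data in $\{|z|\geq1\}$ determine a solution for a short time in both
directions, which agrees with the self-similar one near $|z|=3/2$.  Use the
self-similar solution inside this sphere and the new solution outside.
\end{proof}

\section{Hypersurfaces and Examples}\label{examples}

\subsection{Hypersurfaces}
\begin{proof}[Proof of Theorem~\ref{hypersurface}]
Necessity follows from Theorem~\ref{necessary}.  Conversely, by \cite{A} there
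is a complete area-minimizing hypersurface $Y\subset\Hy^{k+2}$ with asymptotic
boundary $\Si$, which is the boundary of a set of locally least perimeter.  It
is smooth and embedded because $\dim Y\leq6$.  By the theorem of Hardt and Lin
\cite{HL}, near $\Si$ the set $Y\cup\Si$ is a $C^{1,1/2}$ hypersurface with
boundary in the closed Poincar\'e ball, meeting the sphere orthogonally.  So
Theorem~\ref{regularity} applies at each boundary point.  If $\Si$ is
critical, the cone over $Y$ is smooth up to the light cone, and it is timelike
there by \eqref{Gcone}.
\end{proof}

\subsection{Raising the Dimension}\label{spin}
If $M$ is a brane as in Theorem~\ref{hypersurface}, then the part of
$M\times\R^j$ in the closed past cone of the origin is again a smooth
self-similar brane.  So there are self-similar singular hypersurfaces in
$\R^{1,N}$ for every $N\geq4$.  Reading off the links gives a construction of
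critical submanifolds.

\begin{corollary}\label{spun}
Let $\Si\subset S^3$ be a closed connected embedded Willmore surface, and let
$\overline Y$ be the closure in the Klein ball of an area-minimizing
hypersurface as above.  For every $j\geq1$,
$$
\{(z,w)\in\overline Y\times\R^{2j}:\ |z|^2+|w|^2=1\}
$$
is a closed embedded $\cE$-critical hypersurface of $S^{2j+3}$ which meets
$S^3$ in $\Si$.
\end{corollary}
\begin{proof}
$\overline Y$ is the slice $t=-1$ of $M$.  It is smooth and transverse to the
unit sphere, so the given set is a closed embedded hypersurface.  It is the
link of $M\times\R^{2j}$, and Theorem~\ref{necessary} applies.
\end{proof}

\subsection{Products}\label{products}
Closed minimal submanifolds of spheres are critical \cite[Proposition
4.5]{GR}, so Theorem~\ref{main} applies to all of them in even dimensions.
The next observation supplies further links.

\begin{proposition}\label{product}
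Let $\Si_j\subset S^{n_j}$ be finitely many closed minimal submanifolds, of
dimensions $k_j$ with $\sum k_j=k$.  Let $a_j>0$ satisfy $\sum a_j^2=1$, and
set $\Si=\prod a_j\Si_j$.  Then $\cE(\Si)/\Area(\Si)$ depends only on the
numbers $k_j$ and $a_j$.  So does the property of being $\cE$-critical.
\end{proposition}
\begin{proof}
Consider submanifolds $Y$ given by $Z=(a_j(r)x_j)_j$, where $x_j\in\Si_j$,
$\sum a_j(r)^2=1$ and $a_j(0)=a_j$.  The metric induced by $dr^2+g_S$ is
$$
\Big(1+\sum a_j'(r)^2\Big)dr^2+\sum a_j(r)^2g_{\Si_j}.
$$
Since $\Delta_{\Si_j}x_j=-k_jx_j$, the vector $H_Y$ is a combination of
$\pa_r$ and the $x_j$.  The coefficients depend only on $r$, the $k_j$ and the
functions $a_j(r)$.  Hence the formal solution can be constructed inductively
within this class, and the Taylor coefficients of the $a_j(r)$ through order
$k$ depend only on the $k_j$ and $a_j$.  The same is then true of the
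vanishing of $\cH$, and of the logarithmic coefficient of the area divided by
$\Area(\Si)$.
\end{proof}

For example, $S^1(\sqrt{3/8})\times S^3(\sqrt{5/8})$ is critical and not
minimal \cite[\S6.1]{GR}, and the unit $S^3$ can be replaced here by any
closed minimal $3$-manifold in a sphere.  Also, a factor $S^l(a)$ can always
be replaced by the torus $\big(S^1(a/\sqrt l)\big)^l$, which is minimal in
$S^{2l-1}(a)$.  This multiplies the energy by the ratio of the areas.  These
are exactly the identities between products of spheres which were found by
computation in \cite[\S6.1]{GR}.

\end{document}
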